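\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{{\bf r}}
\newcommand{\cc}{{\bf c}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\title{Exact Bounds on the Melting Line of the Flux Line Lattice with Columnar and Point Disorder of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how quenched disorder moves the Lindemann melting line of a vortex solid, without replicas or a variational approximation. For any harmonic lattice of flux lines in a statistically homogeneous columnar potential, we prove that the averaged thermal fluctuation of every mode is at most its clean value. Hence columnar disorder never lowers the melting field, whereas point disorder never raises it. In the cage model with Gaussian columnar disorder of strength $g$, we find the wandering of the line up to logarithmic factors from weak to strong coupling. The melting field crosses over from $T^{-2}$ to $g/T^4$. We also obtain the exact weak-disorder shift, which is smaller than the variational result by a factor of about 2.5. For point disorder we derive an explicit lower bound on the displacement that stays finite as $T\to0$.
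\end{abstract}
\maketitle

\section{Introduction}

Irradiation changes the range of fields in which the flux lines (FL) of a high temperature superconductor form a solid. In Bi$_2$Sr$_2$CaCu$_2$O$_8$, point defects move the melting line down in field and columnar tracks move it up \cite{Kh}. Goldschmidt \cite{G} reproduced both trends in the cage model \cite{NV,EN}, using replicas and a Gaussian variational approximation. His columnar result involves two further steps: an expansion to first order in the disorder, and an interpolation formula for the self-energy.

Other treatments of the melting line rest on scaling estimates \cite{NV,EN,MB,KV} or simulations \cite{TG}, and the theory of a lattice with correlated disorder is variational \cite{GL}. For point disorder there are also rigorous results. Ben Arous and Kivimae \cite{BK} solved the caged polymer in infinite transverse dimension. Dembin {\it et al.} \cite{DEHP} proved at $T=0$ that the Flory exponent bounds the wandering from below. The columnar problem is that of a quantum particle in a random potential. For white noise in a large box, the asymptotics of its lowest levels are known in two dimensions \cite{CZ}, and the shape of its lowest states in one dimension \cite{DL}. Those results describe typical samples. The Lindemann criterion involves a disorder average, to which rare samples with tunneling between distant wells also contribute. Here we control this average in the physical dimension.

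The cage Hamiltonian of a FL $\rr(z)\in\mathbb R^2$, taken periodic in $z$, is
\begin{equation}
{\cal H}=\int_0^Ldz\Big\{\frac{\epsilon_l}{2}\dot\rr^2+\frac\mu2\rr^2+V(z,\rr)\Big\}. \label{cage}
\end{equation}
As in Ref.~\cite{G}, $\epsilon_l=\epsilon_0/\gamma^2$ and $\mu=\epsilon_0/a_0^2$, where $\epsilon_0$ is the line energy, $\gamma$ the anisotropy, and $a_0=\sqrt{\Phi_0/B}$ the spacing of the lines. An overbar denotes the disorder average, $\langle\cdot\rangle$ the thermal average, and $\langle\cdot\,;\cdot\rangle$ the thermal covariance. The Gaussian models of point and columnar disorder have zero mean and
\begin{align}
\av{V(z,\rr)V(z',\rr')}&=\tilde\Delta\epsilon_0^2\xi^3\,\delta_\xi(\rr-\rr')\,\delta(z-z'),\label{VP}\\
\av{V(\rr)V(\rr')}&=g\epsilon_0^2\xi^2\,\delta_\xi(\rr-\rr'),\label{VC}
\end{align}
respectively, with $\delta_\xi(\rr)=e^{-r^2/2\xi^2}/2\pi\xi^2$. We use the abbreviations
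\begin{equation}
\ell^*=\sqrt{\epsilon_l/\mu},\qquad t=\frac{\gamma T}{\epsilon_0\xi},\qquad
\tau=\frac{T}{\sqrt{\epsilon_l\mu}}=t\xi a_0,\qquad \tilde B=\frac{B\xi^2}{\Phi_0}.
\end{equation}

Collective effects were left open in Ref.~\cite{G}. To include them we also consider $N$ lines with displacements $u=({\bf u}_1,\dots,{\bf u}_N)$ and
\begin{equation}
{\cal H}=\int_0^Ldz\Big\{\frac12\dot u\cdot\hat\epsilon\,\dot u+\frac12u\cdot\hat\mu\,u+W(z,u)\Big\}.\label{lat}
\end{equation}
The matrices $\hat\epsilon$ and $\hat\mu$ are positive definite and otherwise arbitrary, so the tilt, shear and compression moduli may be nonlocal in the plane. An arbitrarily weak cage removes the uniform translations. We assume that $\ln Z$ has a finite average and that the law of $W$ is invariant under $u\to u+h$ for every $h\in\mathbb R^{2N}$. The usual random manifold and random periodic models, $W=\sum_iV_i(z,{\bf u}_i)$ with independent homogeneous $V_i$, are of this type. The potential need not be Gaussian. The cage is the case $N=1$.

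The wandering of a line is measured by
\begin{equation}
u_0^2(\ell)=\tfrac12\av{\langle|\rr(z+\ell)-\rr(z)|^2\rangle},
\end{equation}
and the melting field $B_m$ is the infimum of the fields at which
\begin{equation}
u_0^2(\ell^*)\ge c_L^2a_0^2 .\label{Lind}
\end{equation}
For the clean cage at $L=\infty$ one has $u_0^2(\ell)=\tau(1-e^{-\ell/\ell^*})$, so that $\tilde B_m^0=c_L^4/[(1-e^{-1})t]^2$.

We show that in the general model (\ref{lat}), for all temperatures and disorder strengths,
\begin{equation}
B_m^{\rm point}\le B_m^0\le B_m^{\rm columnar}.\label{order}
\end{equation}
The first inequality follows at once from the known statistical tilt symmetry \cite{SVBO,HF}. The second is, to our knowledge, new. Our main quantitative results are the two-sided estimates (\ref{two}) and (\ref{Btwo}) for columnar disorder in the cage. They are complemented by the exact weak-disorder shift (\ref{Bweak}), and by the bound (\ref{cubic}) for point disorder.

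\section{The case of point disorder}

We first recall the tilt symmetry in the form needed for both kinds of disorder. Let ${\cal L}=-\hat\epsilon\,\partial_z^2+\hat\mu$ and $(j,u)=\int dz\,j\cdot u$. Add to (\ref{lat}) the source term $-s(j,u)$, with $j={\cal L}h$. The substitution $u\to u+sh$ removes this term, up to a constant, and turns $W(z,u)$ into $W(z,u+sh(z))$. Suppose that these two potentials have the same law. Then, for any observable $F$,
\begin{equation}
\av{\langle F[u]\rangle_s}=\av{\langle F[u+sh]\rangle_0}.
\end{equation}
Differentiation at $s=0$ gives
\begin{equation}
\av{\langle(j,u);F\rangle}=T\frac d{ds}\av{\langle F[u+sh]\rangle}\Big|_{s=0},\qquad
\av{\langle(j,u);(j,u)\rangle}=T(j,{\cal L}^{-1}j).\label{sts}
\end{equation}
The derivative may be taken under the disorder average. For $F=(j,u)$ it is a thermal variance, which is nonnegative and has a law independent of $s$. For bounded smooth $F$, the only other case we use, it is bounded by a multiple of the square root of that variance.

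For point disorder the potentials in different planes are independent, and each is homogeneous. Thus (\ref{sts}) holds for $z$-dependent $h$, and the averaged thermal fluctuations are exactly those of the clean system. With ${\bf m}(z)=\langle\rr(z)\rangle$ for the line under consideration,
\begin{equation}
u_0^2(\ell)=u_0^2(\ell)\big|_{\rm clean}+\tfrac12\av{|{\bf m}(z+\ell)-{\bf m}(z)|^2}.\label{dec}
\end{equation}
This proves the first inequality in (\ref{order}).

We now bound the last term from below for the cage with disorder (\ref{VP}). The method is to project onto the part linear in the disorder, in the spirit of Ref.~\cite{WA}. The tilt symmetry makes this projection computable. Put $\Delta=\tilde\Delta\epsilon_0^2\xi^3$ and $\varphi=\delta_{\xi/\sqrt2}$, and write
\[
V(z,\rr)=\sqrt\Delta\int d^2x\,\varphi(\rr-{\bf x})\,\zeta(z,{\bf x}),
\]
where $\zeta$ is unit white noise. The function $q({\bf x})=\av{\langle\varphi(\rr(z)-{\bf x})\rangle}$ is a probability density with second moment $\xi^2+\sigma^2$, where $\sigma^2=\av{\langle\rr^2\rangle}$.

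Take a scalar function $h(z)$, and let $j={\cal L}h$ and $A_i=\int dz\,j\,r_i$ for $i=1,2$. By (\ref{sts}),
\begin{equation}
\av{\frac{\delta\langle A_i\rangle}{\delta\zeta(z,{\bf x})}}
=-\frac{\sqrt\Delta}{T}\,\av{\langle A_i;\varphi(\rr(z)-{\bf x})\rangle}
=\sqrt\Delta\,h(z)\,\partial_iq({\bf x}).
\end{equation}
By Gaussian integration by parts, the left side is the kernel of the orthogonal projection of $\langle A_i\rangle$ on linear functionals of $\zeta$. Bessel's inequality therefore gives
\begin{equation}
\sum_i\av{\langle A_i\rangle^2}\ge\Delta\int dz\,h^2\int d^2x\,|\nabla q|^2.\label{bessel}
\end{equation}

Every probability density in the plane with second moment $S$ satisfies
\begin{equation}
\int d^2x\,|\nabla q|^2\ge\frac3{4\pi S^2},\label{biw}
\end{equation}
an inequality of a type familiar in density estimation \cite{Te}. To prove it, let $b=(1-x^2/4S)^2$ for $x^2<4S$ and $b=0$ otherwise. This function is continuously differentiable, and $\int|\nabla b|^2=4\pi/3$. Also $-\nabla^2b\ge(2/S)(1-x^2/2S)$ almost everywhere, with equality inside the disk. Hence $\int\nabla q\cdot\nabla b\ge1/S$, and the Schwarz inequality gives (\ref{biw}).

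These steps hold at every $L$, and we write the results for $L\to\infty$. For $j=\delta(z)$ we have $h=e^{-|z|/\ell^*}/2\mu\ell^*$ and
\[
\int dz\,h(z)h(z-\ell)=\frac{(1+\ell/\ell^*)\,e^{-\ell/\ell^*}}{4\mu^2\ell^*}.
\]
Define $t_p=(\gamma\tilde\Delta/2\pi)^{1/3}$ and $\tau_p=t_p\xi a_0$, so that $\tau_p^3=\Delta/2\pi\mu^2\ell^*$. The choice $j=\delta(z)-\delta(z-\ell)$ in (\ref{bessel}) yields
\begin{equation}
u_0^2(\ell)\ge\tau(1-e^{-\ell/\ell^*})+\frac38\,\frac{\tau_p^3}{(\xi^2+\sigma^2)^2}\Big[1-\Big(1+\frac\ell{\ell^*}\Big)e^{-\ell/\ell^*}\Big].\label{upoint}
\end{equation}
The replica symmetric formula of Ref.~\cite{G} has the same form, with $1/2$ in place of $3/8$ and $\tau$ in place of $\sigma^2$. The choice $j=\delta(z)$, together with $\sigma^2=\tau+\av{{\bf m}^2}$, gives a closed inequality valid at all temperatures:
\begin{equation}
(\sigma^2-\tau)(\xi^2+\sigma^2)^2\ge\tfrac38\,\tau_p^3 .\label{cubic}
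\end{equation}

In particular $\sigma^2/a_0^2\ge\kappa t_p\tilde B^{1/2}-\tilde B$, with $\kappa=(3/8)^{1/3}$. Let $B_m'$ be the melting field defined with the full displacement $\sigma^2$ in place of $u_0^2(\ell^*)$ in (\ref{Lind}). If $\kappa t_p\ge2c_L$, then for every $T$
\begin{equation}
\tilde B_m'\le\frac{4c_L^4}{\big(\kappa t_p+\sqrt{\kappa^2t_p^2-4c_L^2}\,\big)^2}.\label{ceil}
\end{equation}
For $t_p\gg c_L$ the right side is $1.92\,c_L^4(\gamma\tilde\Delta/2\pi)^{-2/3}$. This ceiling has the same dependence on the disorder as the entanglement line that Ref.~\cite{G} obtained by breaking replica symmetry.

\section{The case of columnar disorder}

Now $W=W(u)$, and (\ref{sts}) holds only for constant $h$. It fixes the response at zero frequency. We show that the $f$-sum rule then bounds the response at every other frequency.

Assume that $W$ is continuously differentiable, with $|W|+|\nabla W|\le X(1+|u|)$ for a random constant $X$ of finite second moment. This covers (\ref{VC}), as well as smooth columns of finite range at Poisson positions. We have $Z\propto{\rm Tr}\,e^{-LH/T}$, where
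\begin{equation}
H=-\frac{T^2}2\nabla\cdot\hat\epsilon^{-1}\nabla+\frac12u\cdot\hat\mu\,u+W(u)
\end{equation}
has discrete levels $E_0<E_1\le\dots$ and a positive ground state $\psi$. Let $p_n\propto e^{-LE_n/T}$ be the normalized weights. For $E_m>E_n$ define
\[
\Omega_{mn}=(E_m-E_n)/T,\qquad f_{mn}=2(p_n-p_m)\Omega_{mn}\ge0 .
\]
For a real vector $a$ and $\omega\in(2\pi/L)\mathbb Z$, let
\[
G_a(\omega)=\int_0^Ldz\,e^{i\omega z}\langle a\cdot u(z);a\cdot u(0)\rangle .
\]
Inserting eigenstates, and summing over pairs with $E_m>E_n$, we have
\begin{align}
\sum\frac{f_{mn}|a\cdot u_{mn}|^2}{\Omega_{mn}^2+\omega^2}&=G_a(\omega)\qquad(\omega\ne0),\label{spec}\\
\sum\frac{f_{mn}|a\cdot u_{mn}|^2}{\Omega_{mn}^2}&\le G_a(0),\label{stat}\\
\sum f_{mn}|a\cdot u_{mn}|^2&=T\,a\cdot\hat\epsilon^{-1}a.\label{fsum}
\end{align}
The term omitted in (\ref{stat}) is $L[\sum_{E_m=E_n}p_n|a\cdot u_{mn}|^2-\langle a\cdot u\rangle^2]\ge0$. Equation (\ref{fsum}) follows from $[a\cdot u,[H,a\cdot u]]=T^2a\cdot\hat\epsilon^{-1}a$. The tilt symmetry gives $\av{G_a(0)}=T\,a\cdot\hat\mu^{-1}a$.

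Set $y=(\hat\mu+\omega^2\hat\epsilon)^{-1}a$, and split $a=a_1+a_2$ with $a_1=\hat\mu y$ and $a_2=\omega^2\hat\epsilon y$. Apply to each term of (\ref{spec}) the inequality
\begin{equation}
\frac{|x_1+x_2|^2}{\Omega^2+\omega^2}\le\frac{|x_1|^2}{\Omega^2}+\frac{|x_2|^2}{\omega^2}.\label{cs}
\end{equation}
In every sample we obtain $G_a(\omega)\le G_{a_1}(0)+T\omega^2y\cdot\hat\epsilon y$. The average of the right side is $Ty\cdot(\hat\mu+\omega^2\hat\epsilon)y$. Thus
\begin{equation}
\av{G_a(\omega)}\le T\,a\cdot(\hat\mu+\omega^2\hat\epsilon)^{-1}a .\label{dom}
\end{equation}
The right side is the clean propagator. This has the form of an infrared bound \cite{DLS}, although here it holds only after the disorder average.

Since $\langle u(z)\rangle$ does not depend on $z$, $u_0^2(\ell)$ is the sum of $L^{-1}\sum_\omega(1-\cos\omega\ell)\av{G_a(\omega)}$ over the two coordinates of the line. It is therefore at most its clean value, which completes the proof of (\ref{order}). The same conclusion holds for the thermal variance of any linear combination of displacements, such as the relative displacement of neighboring lines.

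For $L=\infty$ we take the limit in each sample before averaging. Only $n=0$ survives in the sums. By Fatou's lemma the average of the left side of (\ref{stat}) is still at most $Ta\cdot\hat\mu^{-1}a$, so (\ref{dom}) remains true.

For $\omega\neq0$ the inequality is strict unless $W$ is constant along $y$. Indeed, equality in (\ref{cs}) requires $\Omega_{m0}^2\,y\cdot\hat\epsilon u_{m0}=y\cdot\hat\mu u_{m0}$ for all $m>0$. The double commutator $[H,[H,u]]$ gives $\Omega_{m0}^2\hat\epsilon u_{m0}=\hat\mu u_{m0}+(\nabla W)_{m0}$. Hence $(y\cdot\nabla W)\psi$ is proportional to $\psi$, so $y\cdot\nabla W$ is constant. Homogeneity forces that constant to vanish.

We turn to the size of the effect, for the cage with disorder (\ref{VC}) and $L=\infty$. Measure $\rr$ in units of $\sqrt\tau$, $z$ in units of $\ell^*$, and $H$ in units of $\mu\tau$. Then $H=-\frac12\nabla^2+\frac12r^2+V$, and $V$ has covariance $w\,\delta_\eta$, where
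\begin{equation}
w=\frac g{t^3\tilde B^{1/2}},\qquad \eta^2=\frac{\xi^2}\tau=\frac{\tilde B^{1/2}}t .\label{w}
\end{equation}
We put $\Lambda=\ln(e+w+\eta^{-2})$ and $\Omega_m=E_m-E_0$. The letter $C$ denotes positive numerical constants, independent of all parameters, whose value may change from line to line.

One estimate from the Appendix is used several times. Let $X(\rr)$ be a smooth, centered, homogeneous Gaussian field, arbitrarily correlated with $V$. If $\av{X^2}\le s^2$ and $\av{|\nabla X|^2}\le Cs^2(1+\eta^{-2})$, then
\begin{equation}
\av{\langle X(\rr)^2\rangle}\le Cs^2\Lambda .\label{sel}
\end{equation}
Thus the line gains at most a logarithm by choosing its position.

A lower bound on the wandering follows from the kinetic energy $K=\frac12\int|\nabla\psi|^2$. Write $V=V_1+\nabla\cdot{\bf Y}$, where in Fourier space
\[
\hat V_1=e^{-q^2/2}\hat V,\qquad \hat{\bf Y}=-i{\bf q}\,q^{-2}(1-e^{-q^2/2})\hat V .
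\]
The spectrum of $V$ is $we^{-q^2\eta^2/2}$. Hence $\av{V_1^2}$ and $\av{|\nabla V_1|^2}$ are at most $Cw$, while $\av{{\bf Y}^2}\le Cw\Lambda$ and $\av{|\nabla{\bf Y}|^2}\le Cw/\eta^2$. Integration by parts gives
\[
K\le E_0-\langle V_1\rangle+2\int\psi\,{\bf Y}\cdot\nabla\psi\le E_0-\langle V_1\rangle+\tfrac12K+4\langle{\bf Y}^2\rangle .
\]
The clean ground state, used as a trial function, shows that $\av{E_0}\le1$. With (\ref{sel}) we obtain $\av K\le C(1+w\Lambda^2)$.

The numbers $\pi_m=\Omega_m|\rr_{m0}|^2$ sum to one by (\ref{fsum}). Since $(H-E_0)\rr\psi=-\nabla\psi$, they satisfy $\sum_m\pi_m\Omega_m=2K$. Using $(1-e^{-\Omega})/\Omega\ge1/(1+\Omega)$ and Jensen's inequality,
\begin{equation}
u_0^2(\ell^*)=\av{\sum_m\pi_m\frac{1-e^{-\Omega_m}}{\Omega_m}}\ge\frac1{1+2\av K}\ge\frac1{C(1+w\Lambda^2)} .\label{low}
\end{equation}

The upper bound is harder, because a ground state shared between two distant wells has a large variance. For real functions $f(\rr)$ define
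\[
{\cal D}(f)=\sum_{m>0}\Omega_mf_{m0}^2=\tfrac12\langle|\nabla f|^2\rangle,\qquad
\chi(f)=\sum_{m>0}\frac{f_{m0}^2}{\Omega_m}.
\]
The Schwarz inequality gives
\begin{equation}
\langle f_1;f_2\rangle^2\le\chi(f_1){\cal D}(f_2).\label{chiD}
\end{equation}
Let $v=\langle|\rr-\langle\rr\rangle|^2\rangle$, so that $u_0^2(\ell)\le\av v$ for all $\ell$. From (\ref{chiD}) we have $v^2\le\chi(r_1)+\chi(r_2)$, and the tilt symmetry gives $\av{\chi(r_i)}\le1/2$. Therefore
\begin{equation}
\av{v^2}\le1 .\label{v2}
\end{equation}
A set of samples of probability $P$ thus contributes at most $\sqrt P$ to $\av v$.

Define $R^2=\eta^2+\Lambda/w$. We shall prove $\av v\le C\Lambda^2R^2$, and by (\ref{v2}) we may assume $R\le1$. Put $k_\cc(\rr)=e^{-|\rr-\cc|^2/2R^2}$ and $s^2=w/2\pi R^2$. Since $R\ge\eta$, we can write $V=U+V'$ with independent Gaussian fields of spectra $we^{-q^2R^2/2}$ and $w(e^{-q^2\eta^2/2}-e^{-q^2R^2/2})$. Then $\av{U(\rr)U(\cc)}=s^2k_\cc(\rr)$.

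Expanding $e^{\rr\cdot\cc/R^2}$ in monomials gives $k_\cc(\rr)=\sum_n\phi_n(\cc)\phi_n(\rr)$, with $\sum_n\phi_n^2=1$. Accordingly $U=s\sum_n\zeta_n\phi_n$, where the $\zeta_n$ are independent standard normal variables. The series converges in mean square in the norm $\sup|U|/(1+r)$, by the martingale convergence theorem. Let ${\cal X}=\sum_n\chi(\phi_n)$. First order perturbation theory gives $\partial\langle\phi_n\rangle/\partial\zeta_n=-2s\chi(\phi_n)$. Integration by parts in each $\zeta_n$ then yields $\av{\langle U\rangle}=-2s^2\av{\cal X}$. By (\ref{sel}),
\begin{equation}
\av{\cal X}\le C\sqrt\Lambda/s\le CR\sqrt{\Lambda/w}\le CR^2 .\label{X}
\end{equation}
A tunneling resonance makes ${\cal X}$ large, so this inequality limits the total weight of resonances.

To pass from ${\cal X}$ to $v$, fix any point $\cc$ and let $n_\cc=\langle k_\cc\rangle$ and $v_\cc=\langle|\rr-\cc|^2\rangle\ge v$. Because $\sum_n\phi_n(\cc)^2=1$, we have $\chi(k_\cc)\le{\cal X}$. Also $k_\cc|\rr-\cc|^2\le R^2$ and ${\cal D}(|\rr-\cc|^2)=2v_\cc$. Hence, by (\ref{chiD}),
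\[
n_\cc v_\cc=\langle k_\cc|\rr-\cc|^2\rangle-\langle k_\cc;|\rr-\cc|^2\rangle
\le R^2+\sqrt{2{\cal X}v_\cc}\le R^2+\frac{n_\cc v_\cc}2+\frac{\cal X}{n_\cc}.
\]
In every sample, and for every $\cc$, it follows that
\begin{equation}
v\le\frac{2R^2}{n_\cc}+\frac{2{\cal X}}{n_\cc^2}.\label{vn}
\end{equation}

It remains to find a well that carries an appreciable part of the weight. In the Appendix we prove
\begin{equation}
{\rm Prob}\Big(\sup_\cc n_\cc<\frac1{C\Lambda}\Big)\le3e^{-2\Lambda}.\label{heavy}
\end{equation}
Use (\ref{v2}) on this exceptional set, and (\ref{X}) and (\ref{vn}) on its complement. The result is $\av v\le C\Lambda^2R^2+\sqrt3\,e^{-\Lambda}$, and $e^{-\Lambda}\le1/w\le R^2$. Restoring units and recalling (\ref{low}), we have for all $T$, $B$ and $g>0$, and all $\ell\ge\ell^*$,
\begin{equation}
\frac{1}{C(1+w\Lambda^2)}\le\frac{u_0^2(\ell)}\tau\le\min\Big\{1,\;C\Lambda^2\Big(\eta^2+\frac\Lambda w\Big)\Big\}.\label{two}
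\end{equation}

The length $\sqrt{\tau/w}=\xi t^2/\sqrt g$ does not depend on the field. It has the $T^2$ dependence of the localization length estimated by Nelson and Vinokur \cite{NV}. It is at least the core size when $g\le t^4$, which is the same as $\eta^2\le1/w$. In that whole range, (\ref{two}) shows that $u_0^2(\ell^*)$ equals $\tau/(1+w)$ up to constants and powers of $\Lambda$.

We can now locate the melting line for $g\le t^4$. By (\ref{order}) only fields $\tilde B\ge\tilde B_m^0$ matter, and for these $\Lambda\le\Lambda_0\equiv\ln(e+2t^2/c_L^2)$. Since $\tau/a_0^2=t\tilde B^{1/2}$, Eqs.~(\ref{w}) and (\ref{two}) give
\[
\frac1C\min\Big\{t\tilde B^{1/2},\frac{t^4\tilde B}{g\Lambda_0^2}\Big\}\le\frac{u_0^2(\ell^*)}{a_0^2}\le C\Lambda_0^3\,\frac{t^4\tilde B}g .
\]
Comparison with (\ref{Lind}) yields our main estimate,
\begin{equation}
\max\Big\{\tilde B_m^0,\;\frac{c_L^2\,g}{C\Lambda_0^3\,t^4}\Big\}\le\tilde B_m\le C\Big(\tilde B_m^0+\Lambda_0^2\,\frac{c_L^2\,g}{t^4}\Big).\label{Btwo}
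\end{equation}
Perturbation theory requires $w\ll1$, or $g\ll c_L^2t^2$ on the melting line. Equation (\ref{Btwo}) extends to disorder stronger by a factor $t^2/c_L^2$.

For weak disorder the shift can be calculated exactly to first order. With a source $j={\cal L}h$, the clean Gibbs measure is translated by $h$. In the reduced units, the term of order $w$ in $\av{\ln Z}$ is therefore
\[
\frac12\int dz\,dz'\,\big[\Pi_{\eta^2+1-e^{-|z-z'|}}-\Pi_{\eta^2+1}\big]\big(h(z)-h(z')\big),\qquad
\Pi_y({\bf x})=\frac{w\,e^{-x^2/2y}}{2\pi y}.
\]
The two terms come from $\langle(\int V)^2\rangle$ and $\langle\int V\rangle^2$. Expand to second order in $h$ and put $\alpha=1/(1+\eta^2)$. For each coordinate one finds $\av{G(\omega)}=(1+\omega^2)^{-1}-\Sigma(\omega)(1+\omega^2)^{-2}$ to this order, with
\begin{equation}
\Sigma(\omega)=\frac{w\alpha^2}\pi\int_0^\infty\!dz\,(1-\cos\omega z)\Big[\frac1{(1-\alpha e^{-z})^2}-1\Big]
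=\frac{w\alpha^2}\pi\sum_{n\ge1}\frac{(n+1)\alpha^n\,\omega^2}{n(n^2+\omega^2)}.\label{Sig}
\end{equation}
Consequently
\begin{equation}
\frac{u_0^2(\ell^*)}\tau=1-e^{-1}-\frac w{2\pi}\,b(\alpha)+\cdots,\qquad
b(\alpha)=2\alpha^2\sum_{n\ge1}\frac{n+1}n\,\alpha^nJ_n .
\end{equation}
Partial fractions give
\[
J_n\equiv\int_{-\infty}^\infty\frac{d\omega}\pi\,\frac{(1-\cos\omega)\,\omega^2}{(n^2+\omega^2)(1+\omega^2)^2}
=\frac1{2(n+1)^2}-\frac{e^{-1}-ne^{-n}}{(n^2-1)^2},
\]
with $J_1=(1-e^{-1})/8$ by continuity.

The experiments have $\xi^2\ll\tau$, so $\alpha\to1$. The first part of $J_n$ then contributes exactly $1$ to $b$. The second subtracts $2(0.0920+0.0162+0.0046+0.0016+\cdots)=0.232$. Thus $b(1)=0.768$, and to first order in $g$
\begin{equation}
\tilde B_m=\tilde B_m^0\Big(1+1.54\,\frac g{2\pi}\,\frac1{c_L^2t^2}\Big).\label{Bweak}
\end{equation}
The corresponding coefficient in Ref.~\cite{G} is $3.904$. The self-energy used there tends to a nonzero constant as $\omega\to0$, unlike (\ref{Sig}), and it is then replaced by an interpolation formula.

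\section{Conclusions}

The opposite shifts of the Lindemann line are an exact property of a harmonic vortex solid in a homogeneous random potential. Point disorder leaves the averaged thermal fluctuations unchanged and adds a frozen distortion that varies along the line. Columnar disorder produces a distortion that is constant along the line, and by (\ref{dom}) it reduces the thermal fluctuations. Neither statement depends on the cage approximation, on Gaussian statistics, or on weak disorder.

In the cage model, (\ref{two}) and (\ref{Btwo}) determine the columnar effect far beyond perturbation theory, with rare samples included. The shift proportional to $g/T^4$ persists, up to logarithms, even when it is much larger than the clean melting field. At weak disorder, (\ref{Bweak}) shows that a given measured shift requires a value of $g$ about 2.5 times larger than the leading variational formula suggests.

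Several limitations remain. The Lindemann criterion is phenomenological, and our results concern the line that it defines. The model (\ref{lat}) omits anharmonic elasticity and the correlation that arises when two lines visit the same defect. We have not evaluated the constants in (\ref{two}) or optimized the powers of $\Lambda$. For point disorder the bounds are one-sided, and the ceiling (\ref{ceil}) is proved for the criterion based on $\sigma^2$, not on $u_0^2(\ell^*)$. We make no claim about a glass transition, or about samples containing both kinds of defects.

\section{Appendix}

Here we prove (\ref{sel}) and (\ref{heavy}). We use the reduced units of Sec.~III and write $\sigma^2=\av{\langle r^2\rangle}$, which is finite by the growth condition on $V$.

Let $X$ be a smooth centered homogeneous Gaussian field with $\av{X^2}\le s^2$ and $\av{|\nabla X|^2}\le s^2/\lambda^2$. Tile the plane by squares $Q$ of side $\lambda$, at distances $d_Q$ from the origin. Dudley's bound gives $\av{\sup_Q|X|}\le Cs$. The Borell--TIS inequality then gives ${\rm Prob}(\sup_Q|X|>y)\le Ce^{-y^2/4s^2}$; see Ref.~\cite{AT} for both. For any $a>0$,
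\[
\sup_\rr\Big(X^2-\frac{s^2r^2}{\sigma^2}\Big)\le a+\sum_Q\Big(\sup_QX^2-a-\frac{s^2d_Q^2}{\sigma^2}\Big)_+ .
\]
The average of the sum is at most
\[
Cs^2e^{-a/4s^2}\sum_Qe^{-d_Q^2/4\sigma^2}\le Cs^2e^{-a/4s^2}(1+\sigma^2/\lambda^2).
\]
Choosing $a=4s^2\ln(e+\sigma^2/\lambda^2)$, we obtain
\begin{equation}
\av{\langle X^2\rangle}\le Cs^2\ln(e+\sigma^2/\lambda^2).\label{sel0}
\end{equation}
Apply this first to $X=V$. Since $\frac12\langle r^2\rangle\le E_0-\langle V\rangle$ and $\av{E_0}\le1$,
\[
\sigma^2\le2+C\,\frac{\sqrt w}\eta\sqrt{\ln(e+\sigma^2/\eta^2)} .
\]
Both $w$ and $\eta^{-2}$ are at most $e^\Lambda$, so $\sigma^2\le e^{C\Lambda}$. Substitution in (\ref{sel0}) proves (\ref{sel}).

To prove (\ref{heavy}) we show that half of the weight lies in cells of nearly minimal energy, and that there are few such cells. The first step is the IMS localization formula \cite{CFKS}. The second adapts the idea of the isolation lemma \cite{MVV}.

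For $\cc\in R\mathbb Z^2$, let $Q_\cc=\cc+(-R,R)^2$, and let $e_\cc\ge E_0$ be the lowest Dirichlet eigenvalue of $H$ on $Q_\cc$. Define $\theta_\cc=\prod_{i=1,2}\cos[\pi(r_i-c_i)/2R]$ on $Q_\cc$, and $\theta_\cc=0$ outside. With $\nu=\pi^2/R^2$,
\[
\sum_\cc\theta_\cc^2=1,\qquad\sum_\cc{\cal D}(\theta_\cc)=\nu/4 .
\]
We call $\langle\theta_\cc^2\rangle$ the weight of the cell. The trial function $\theta_\cc\psi$ gives $(e_\cc-E_0)\langle\theta_\cc^2\rangle\le{\cal D}(\theta_\cc)$. The cells with $e_\cc>E_0+\nu$ therefore have total weight at most $1/4$.

Let $\Gamma$ be the set of cells with $|\cc|\le2+2\sigma e^\Lambda$. Since $R\ge\eta$, it has at most $e^{C\Lambda}$ elements. Since $R\le1$, the other cells lie in $r>2\sigma e^\Lambda$. By Markov's inequality their total weight exceeds $1/4$ with probability at most $e^{-2\Lambda}$. Outside that event, the set
\[
{\cal N}=\{\cc\in\Gamma:\ e_\cc\le E_0+\nu\}
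\]
has weight at least $1/2$. As $k_\cc\ge e^{-1}$ on $Q_\cc$, some cell then satisfies
\begin{equation}
n_\cc\ge\frac1{2e|{\cal N}|}.\label{nN}
\end{equation}

To bound $|{\cal N}|$, let $p=\lceil\Lambda\rceil$. For each subset $S\subset\Gamma$ of size $p$, put
\[
h_S=3e\nu\sum_{\cc\in S}k_\cc .
\]
This function is at least $3\nu$ on the cells of $S$. Call a cell {\it far} from $S$ if its center is at distance more than $MR$ from every point of $S$. Because the lattice sum of Gaussians converges, we can fix a numerical integer $M$ such that $h_S\le\nu$ on all far cells.

Let ${\cal B}_S$ be the event that every cell of $S$ has lower energy than every cell far from $S$. Suppose $S\subset{\cal N}$ for the potential $V$. For the potential $V-h_S$, the cells of $S$ have energy at most $E_0-2\nu$ and the far cells at least $E_0-\nu$, where $E_0$ refers to $V$. Hence $V-h_S$ belongs to ${\cal B}_S$.

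A given potential belongs to at most $C^p$ of the events ${\cal B}_S$. To see this, choose among the sets for which ${\cal B}_S$ occurs a set $S^*$ with the largest $\max_{\cc\in S}e_\cc$. No cell of any of these sets has energy above that maximum, so none is far from $S^*$. All the sets are thus subsets of one collection of at most $(2M+1)^2p$ cells. It follows that
\begin{equation}
\sum_S{\rm Prob}({\cal B}_S)\le C^p .\label{mult}
\end{equation}

Next we estimate the probability cost of the shift. Let ${\cal G}$ be the event that $|U(\cc)|\le Cs\sqrt\Lambda$ for all $\cc\in\Gamma$, where again $s^2=w/2\pi R^2$. For large enough $C$, a union bound shows that ${\cal G}$ fails with probability at most $e^{-2\Lambda}$. By the Cameron--Martin formula, the law of $U+h_S$ has density
\[
\exp\Big[\frac{3e\nu}{s^2}\sum_{\cc\in S}U(\cc)-\frac{(3e\nu)^2}{2s^2}\sum_{\cc,\cc'\in S}k_\cc(\cc')\Big]
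\]
with respect to the law of $U$. The double sum is at most $Cp$. Our choice of $R$ ensures that $\nu/s\le C/(R\sqrt w)\le C/\sqrt\Lambda$. On ${\cal G}$ the density is therefore at least $e^{-Cp}$.

If the pair $(U+h_S,V')$ lies in the event $\{S\subset{\cal N}\}\cap{\cal G}$, then $U+V'$ lies in ${\cal B}_S$. Consequently
\[
{\rm Prob}({\cal B}_S)\ge e^{-Cp}\,{\rm Prob}\big(\{S\subset{\cal N}\}\cap{\cal G}\big).
\]
Summing over $S$ and using (\ref{mult}), we find a numerical constant $C_1\ge1$ such that
\begin{equation}
\av{\binom{|{\cal N}|}p\,{\bf 1}_{\cal G}}\le C_1^{\,p}.
\end{equation}
Since $\binom np\ge(n/p)^p$ for $n\ge p$, the probability that ${\cal G}$ holds and $|{\cal N}|\ge e^2C_1p$ is at most $e^{-2p}\le e^{-2\Lambda}$. We have now excluded three events, each of probability at most $e^{-2\Lambda}$. Outside them (\ref{nN}) gives $n_\cc\ge1/(C\Lambda)$ for some $\cc$, which is (\ref{heavy}).

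\end{document}
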